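\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}\newcommand{\si}{\sigma}\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}\newcommand{\ka}{\kappa}
\newcommand{\N}{\mathbb N}\newcommand{\K}{\mathbb K}
\newcommand{\Pa}{\mathcal P}\newcommand{\Ptw}{\mathcal P_X^\Phi}
\newcommand{\T}{\mathcal T}\newcommand{\Sy}{\mathcal S}\newcommand{\Alt}{\mathcal A}
\newcommand{\Y}{\mathcal Y}\newcommand{\rH}{\mathrel{\mathscr H}}
\newcommand{\ba}{\boldsymbol a}\newcommand{\bb}{\boldsymbol b}
\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}\newcommand{\ul}{\underline}
\newcommand{\sub}{\subseteq}\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\dom}{dom}
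\DeclareMathOperator{\codom}{codom}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cg}{\mathsf{cg}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=11mm,itemsep=1pt}

\title{Classification of congruences of twisted partition monoids\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
East and Ru\v skuc classified the congruences on the twisted partition monoid over a finite set. We remove the finiteness hypothesis. Over an arbitrary set $X$, the monoid $\Ptw$ consists of partitions together with a cardinal number of floating components. We describe all its congruences, and we allow the additive monoid of cardinals to be replaced by any monoid of coefficients. Each congruence is encoded by exactly one object, called a C-system, and inclusion of congruences is the componentwise order on C-systems. For $|X|=\aleph_\ga$ it follows that $\Ptw$ has exactly $2^{\aleph_0+|\ga|}$ congruences. We also list its maximal congruences; there are three when $X$ is countably infinite. The proof is self-contained, and includes as special cases the known classifications for finite twisted and for infinite untwisted partition monoids.
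\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When two partition diagrams are stacked, some connected components may reach neither boundary. The partition algebras of Jones \cite{Jones} and Martin \cite{Martin} replace each such floating component by a scalar, and the partition monoid $\Pa_X$ discards it. The twisted partition monoid $\Ptw$ counts these components. Its elements are pairs $(i,\al)$ with $\al\in\Pa_X$, multiplied by
\[
(i,\al)(j,\be)=\big(i+j+\Phi(\al,\be),\,\al\be\big),
\]
where $\Phi(\al,\be)$ is the number of new floating components. See \cite{FL,Wilcox} for the basic theory and the link with the algebras.

The congruences of $\Pa_X$ for finite $X$ were found by East, Mitchell, Ru\v skuc and Torpey \cite{EMRT}, following Mal'cev's work on transformation monoids \cite{Malcev}. East and Ru\v skuc then extended this in several directions. In \cite{ERinf} they treated $\Pa_X$ for infinite $X$, and in \cite{ERcat} the untwisted partition category and its ideals. In \cite[Theorem 3.16]{ERtw} they treated $\Ptw$ for finite $X$. There a congruence is encoded by a chain of congruences on $\N$ and a matrix built from ten row types, with a second, `exceptional' congruence attached to certain matrices. The resulting lattice is analysed in \cite{ERprop}. More recently, East, Gray, Azeef Muhammed and Ru\v skuc \cite{EGMR} studied the structure of twisted products in which $\N$ is replaced by a commutative monoid. Congruences on some untwisted direct products are described in \cite{ABG}.

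The purpose of this article is to classify the congruences of $\Ptw$ when $X$ is infinite, which to our knowledge has not been done before. The first coordinate $i$ is then a cardinal, and the two coordinates interact in a new way. A congruence may identify partitions that differ in infinitely many blocks. Multiplication converts this difference into floating components, so the congruence must also disregard that many floating components. How many it disregards can depend both on the rank and on the number already present.

Our main result, Theorem \ref{thm:main}, covers every set $X$ with $|X|\geq2$, and allows coefficients from an arbitrary, possibly non-commutative, monoid $M$. It gives an order isomorphism between the congruences and the \emph{C-systems}, which are assembled from relations and cardinal-valued functions on $M$ and from congruences on the products $M\times\Sy_r$ with finite symmetric groups. For $\Ptw$ itself, Theorem \ref{thm:explicit} reduces all of this to explicit parameters. Taking $X$ finite gives the classification of \cite{ERtw}, and taking $M$ trivial gives those of \cite{EMRT,ERinf} for $\Pa_X$. None of these classifications is used in the proof.

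The infinite case behaves differently from the finite one. For finite $X$, the monoid $\Ptw$ has countably many congruences, a single maximal one, and many finite quotients \cite{ERtw,ERprop}. For $|X|=\aleph_\ga$ it has $2^{\aleph_0+|\ga|}$ congruences. Its maximal congruences are indexed by the cardinals $1,\aleph_0,\aleph_1,\dots,\aleph_{\ga+1}$, and every non-trivial quotient has cardinality $2^{|X|}$; see Corollaries \ref{cor:count} and \ref{cor:max}.

Several ingredients come from the earlier papers. The map $\al\mapsto\wh\al$ is from \cite{EMRT}. Measuring pairs of partitions by symmetric differences is the approach of \cite{ERinf}. The chain $(\theta_r)$, the behaviour of floating components in rank $1$, and the exceptional congruences are from \cite{ERtw}. What keeps the present proof short is that we work in a category, where a related pair can be reduced to a standard pair by gluing vertices, an operation that never creates floating components.

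Section \ref{sec:prelim} collects the preliminaries, and Section \ref{sec:main} defines C-systems and states the main result. Section \ref{sec:I} shows that each C-system gives a congruence, Section \ref{sec:II} that each congruence arises in this way, and Section \ref{sec:order} deals with uniqueness and inclusion. Section \ref{sec:K} specialises to $\Ptw$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids and cardinals}

A relation on a monoid is \emph{compatible} if it contains $(xay,xby)$ whenever it contains $(a,b)$. Ideals may be empty. The non-trivial congruences on $(\N,+)$ are the relations $(m,m+k)^\sharp$ with $m\geq0$ and $k\geq1$, which identify distinct $i,j$ when $i,j\geq m$ and $i\equiv j\pmod k$. We call $k$ the \emph{period}.

We work in ZFC, and intervals are intervals of cardinals. For a cardinal $\xi$, let $\xi^\star$ be the least infinite cardinal greater than $\xi$. Fix a set $X$ with $|X|\geq2$, and put
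\[
\K=[0,|X|^\star)\qquad\text{and}\qquad\Lambda=\{1\}\cup[\aleph_0,|X|^\star].
\]
Thus $\K$ is a monoid under addition, equal to $\N$ for finite $X$ and to $[0,|X|]$ for infinite $X$. The set $\Lambda$ is closed under suprema, and $[0,\ze)$ is closed under addition for each $\ze\in\Lambda$.

\subsection{Partitions}

An \emph{object} is a non-empty set of cardinality at most $|X|$. For objects $A$ and $B$, let $\Pa_{A,B}$ be the set of partitions of $A\cup B'$, where $B'$ is a copy of $B$ disjoint from $A$. We call $A$ the upper row and $B'$ the lower row, and write $\Pa_A=\Pa_{A,A}$. A partition is regarded both as its set of blocks and as any graph with these components.

For $\al\in\Pa_{A,B}$ and $\be\in\Pa_{B,C}$, the \emph{product graph} $\Gamma(\al,\be)$ is formed by identifying the lower row of $\al$ with the upper row of $\be$. Its components induce the partition $\al\be$ of $A\cup C'$. The components contained in the middle row are \emph{floating}, and their number is $\Phi(\al,\be)\in\K$. We have
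\begin{equation}\label{eq:cocycle}
\Phi(\al,\be)+\Phi(\al\be,\ga)=\Phi(\al,\be\ga)+\Phi(\be,\ga),
\end{equation}
since each side counts the components that avoid both outer rows when $\al,\be,\ga$ are stacked. A product of partitions is \emph{clean} if it creates no floating components.

A block meeting both rows is a \emph{transversal}; the other blocks are upper or lower \emph{non-transversals}. The number of transversals is the \emph{rank}, and it cannot increase under multiplication. We write $\ol\al$ and $\ul\al$ for the partitions that $\al$ induces on the upper and lower rows, and $\dom\al$ and $\codom\al$ for the sets of upper and lower vertices lying in transversals. The \emph{upper half} of $\al$ is $(\ol\al,\dom\al)$, and the \emph{lower half} is $(\ul\al,\codom\al)$. The partition $\wh\al=\ol\al\cup\ul\al$ has rank $0$. For $\al,\be\in\Pa_{A,B}$ we use the distances
\[
d(\al,\be)=|\al\mathbin\triangle\be|,\qquad \ol d(\al,\be)=|\ol\al\mathbin\triangle\ol\be|,\qquad \ul d(\al,\be)=|\ul\al\mathbin\triangle\ul\be|,
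\]
where $\triangle$ is symmetric difference. Each satisfies the triangle inequality. Moreover $\ol d,\ul d\leq d$, and $d(\al,\wh\al)=3\rank\al$.

We write $\al\rH\be$ if $\al$ and $\be$ have the same upper half and the same lower half. Suppose their rank $r$ is finite and positive. Number the upper parts of the transversals $1,\dots,r$, and likewise the lower parts. Then $\al$ and $\be$ determine permutations $\pi_\al,\pi_\be\in\Sy_r$. Another numbering replaces these by $g\pi_\al h$ and $g\pi_\be h$ for some $g,h\in\Sy_r$.

If $\Y$ is a non-empty set of blocks of $\ga$, then $\ga/\Y$ is obtained by merging them into one block. The identity $\id_W\in\Pa_W$ has blocks $\{w,w'\}$. For $\varnothing\neq Y\sub W$, we let $\om_Y\in\Pa_W$ have blocks $Y\cup Y'$ and $\{w,w'\}$ for $w\notin Y$. The two elements of $\Pa_{\{1\}}$ are $\iota=\id_{\{1\}}$ and $z=\wh\iota$. The \emph{dual} of an argument is obtained by interchanging the two rows.

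\subsection{Twisted partition monoids}

Fix a monoid $M$ and a monoid homomorphism $\xi\mapsto t^\xi$ from $\K$ to the centre of $M$, and write $t=t^1$. Let $\T$ be the category with morphism sets $M\times\Pa_{A,B}$ and composition
\[
(a,\al)(b,\be)=\big(ab\,t^{\Phi(\al,\be)},\,\al\be\big).
\]
This is associative by \eqref{eq:cocycle}. The monoid we study is the endomorphism monoid $T=M\times\Pa_X$ of the object $X$. `Multiplying by $\eta$' always means multiplying by $(1,\eta)$.

When $M=\K$ and the homomorphism is the identity map, $T$ is the \emph{twisted partition monoid} $\Ptw$. When every $t^\xi$ equals $1$, it is the direct product of $M$ and $\Pa_X$. For finite $X$ and commutative $M$, it is a twisted product in the sense of \cite{EGMR}.

A congruence on $\T$ is an equivalence on each morphism set, preserved by composition on both sides. The following standard observation lets us move between $T$ and $\T$.

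\begin{lemma}\label{la:cat}
Restriction to $T$ is an order isomorphism from the congruences on $\T$ to the congruences on $T$.
\end{lemma}

\begin{proof}
For each object $A$ choose a surjection $f\colon X\to A$, the identity if $A=X$. Let $p_A\in\Pa_{X,A}$ have blocks $f^{-1}(x)\cup\{x'\}$ for $x\in A$, and let $s_A\in\Pa_{A,X}$ be its reflection. Then $s_Ap_A=\id_A$ cleanly. For a morphism $\ba\colon A\to B$ put $\ba^\circ=p_A\ba s_B\in T$. The map $\ba\mapsto\ba^\circ$ preserves products and fixes $T$, and $\ba=s_A\ba^\circ p_B$. So any congruence on $\T$ relates parallel morphisms $\ba,\bb$ precisely when it relates $\ba^\circ,\bb^\circ$. Conversely, this rule extends any congruence on $T$ to one on $\T$.
\end{proof}

\subsection{Auxiliary results}

We shall often apply one of two operations to both members of a related pair.
\begin{itemize}
\item \emph{Gluing.} Identify vertices within each row, according to given surjections $A\to A_1$ and $B\to B_1$. This is multiplication on both sides by partitions all of whose blocks are transversals, so it is clean.
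\item \emph{Deleting.} Remove some vertices, leaving both rows non-empty. This is also multiplication on both sides by fixed partitions. It creates one floating component for each block that is removed entirely.
\end{itemize}
A partition $\al$ of positive rank can be glued to $\id_W$, where $W$ is its set of transversals. Indeed, send the upper and lower parts of $w\in W$ to $w$ and $w'$, and send all other vertices to $w_0$ or $w_0'$ for a fixed $w_0\in W$. The next lemma goes in the opposite direction.

\begin{lemma}\label{la:route}
Let $\ga\in\Pa_{A,B}$, let $W$ be an object, and let $\phi\colon W\to\ga$ be a map whose image contains every transversal. Then there are $\eta_1,\eta_2$ such that $\eta_1\id_W\eta_2=\ga$ and $\eta_1\om_Y\eta_2=\ga/\phi(Y)$ for all non-empty $Y\sub W$, all these products being clean.
\end{lemma}

\begin{proof}
As $E$ ranges over the blocks of $\ga$, let the blocks of $\eta_1\in\Pa_{A,W}$ be the non-empty sets $(E\cap A)\cup\phi^{-1}(E)'$, and let those of $\eta_2\in\Pa_{W,B}$ be the non-empty sets $\phi^{-1}(E)\cup(E\cap B')$. In each product the strand at $w$ is attached to the block $\phi(w)$, so no component floats. The two parts of a transversal $E$ are joined because $\phi^{-1}(E)\neq\varnothing$.
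\end{proof}

\begin{lemma}\label{la:transfer}
Let $\sim$ be a congruence on $\T$.
\begin{enumerate}
\item If $(a,\al)\sim(b,\al)$ and $\rank\ga\leq\rank\al$, then $(a,\ga)\sim(b,\ga)$.
\item If $\rank\al=1$, then $(a,\al)\sim(b,\wh\al)$ if and only if $(a,\iota)\sim(b,z)$.
\item If $\al\rH\be$ have finite positive rank, then $(a,\al)\sim(b,\be)$ if and only if $(a,\pi_\al)\sim(b,\pi_\be)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (iii), glue the $k$th upper part to $k$, the $k$th lower part to $k'$, and the non-transversals to $1$ or $1'$. This takes $\al,\be$ to $\pi_\al,\pi_\be$. Conversely, form $\eta_1$ from $\ol\al$ by adjoining $k'$ to the $k$th upper part for each $k$, and form $\eta_2$ dually. Then $\eta_1\pi_\al\eta_2=\al$ and $\eta_1\pi_\be\eta_2=\be$ cleanly.

In rank $1$ the same operations take $\wh\al$ to $z$ and $z$ to $\wh\al$, cleanly. This proves (ii). It also proves (i) when $\rank\al=0$, since every partition of rank $0$ has the form $\wh\be$ with $\rank\be=1$. When $\rank\al\geq1$, part (i) follows by gluing $\al$ to an identity and applying Lemma \ref{la:route}.
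\end{proof}

The next two lemmas control floating components, and both have duals. The first adds floating components to an inequality from \cite{ERinf}. The second is \cite[Lemmas 2.4 and 2.15]{ERtw}, whose proof does not need finiteness.

\begin{lemma}\label{la:lip}
For $\al,\be\in\Pa_{A,B}$ and $\eta\in\Pa_{B,C}$ we have $d(\al\eta,\be\eta)\leq d(\al,\be)$. Moreover, $\Phi(\al,\eta)=h+f$ and $\Phi(\be,\eta)=h+g$ for some cardinals $h,f,g$ with $f,g\leq d(\al,\be)$.
\end{lemma}

\begin{proof}
The blocks in $\al\sm\be$ have the same union $Z$ as the blocks in $\be\sm\al$. The graphs $\Gamma(\al,\eta)$ and $\Gamma(\be,\eta)$ have the same components disjoint from $Z$; let $h$ be the number of these that float. The two graphs have at most $|\al\sm\be|$ and $|\be\sm\al|$ further components, respectively.
\end{proof}

\begin{lemma}\label{la:one}
If $\rank\al=1$, then $\wh{\al\eta}=\wh\al\eta$. Moreover, $\Phi(\wh\al,\eta)$ equals $\Phi(\al,\eta)$ if $\al\eta$ has rank $1$, and equals $\Phi(\al,\eta)+1$ if $\al\eta$ has rank $0$.
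\end{lemma}

\begin{proof}
We obtain $\Gamma(\al,\eta)$ from $\Gamma(\wh\al,\eta)$ by joining the block $\dom\al$ to the component containing $\codom\al$. That component floats precisely when $\al\eta$ has rank $0$.
\end{proof}

Finally we need a counting lemma. Here $P\vee Q$ is the finest common coarsening of $P$ and $Q$.

\begin{lemma}\label{la:count}
Let $P\neq Q$ be partitions of the same set. After interchanging $P$ and $Q$ if necessary, there is a non-empty $S\sub P\sm Q$ such that $|S|^\star>|P\mathbin\triangle Q|$ and every block of $P\vee Q$ contains a member of $P\sm S$.
\end{lemma}

\begin{proof}
A block of $P\vee Q$ that is not in $P\cap Q$ contains at least three members of $P\mathbin\triangle Q$, including one from each of $P$ and $Q$. In each such block discard one member of $P$ and one of $Q$. The remaining sets $S_P\sub P\sm Q$ and $S_Q\sub Q\sm P$ satisfy $|P\mathbin\triangle Q|\leq3(|S_P|+|S_Q|)$. Take the larger of them.
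\end{proof}

\section{C-systems and the statement of the main result}\label{sec:main}

\subsection{C-systems and congruences}

We start with an example of the interaction between the two coordinates.

\begin{exa}
Let $\ze\in\Lambda$. Relate $(i,\al)$ and $(j,\be)$ in $\Ptw$ if $d(\al,\be)<\ze$ and $i+f=j+g$ for some $f,g<\ze$. By Lemma \ref{la:lip} this is a congruence. For $\ze>1$, replacing the second condition by $i=j$ destroys compatibility, because the differing blocks can be turned into floating components.
\end{exa}

In general the bound $\ze$ depends on the coefficient, in the following way.

\begin{defn}[\bf Radius]
Let $\theta$ be a congruence on $M$. A \emph{$\theta$-radius} is a map $f\colon M\to\Lambda$ such that:
\begin{enumerate}[label=\textsf{(R\arabic*)}]
\item $f(a)\leq f(xay)$ for all $a,x,y\in M$;
\item $f$ is constant on $\theta$-classes;
\item $(a,at^\xi)\in\theta$ whenever $\xi<f(a)$.
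\end{enumerate}
\end{defn}

\begin{defn}[\bf Matching]
Let $\theta,\theta'$ be congruences on $M$. A \emph{matching from $\theta$ to $\theta'$} is a compatible relation $\psi$ on $M$ of the form $\bigcup_E E\times\phi(E)$, where $\phi$ is a bijection from some set of $\theta$-classes to some set of $\theta'$-classes. It may be empty. We write $\dom\psi$ for the set of first coordinates of its members.
\end{defn}

From now on, subscripts $q,r,s$ denote ranks, that is, cardinals in $[0,|X|]$.

\begin{defn}[\bf C-system]\label{de:sys}
A \emph{C-system} $\Sigma$ consists of the following.
\begin{enumerate}[label=\textsf{(S\arabic*)}]
\item Congruences $\theta_r$ on $M$, with $\theta_s\supseteq\theta_r$ for $s\leq r$.
\item Two $\theta_0$-radii $\lam$ and $\rho$, and a $\theta_r$-radius $\mu_r$ for each $r\geq2$, with
\[
\min(\lam,\rho)\geq\mu_s\geq\mu_r\qquad\text{for }2\leq s\leq r.
\]
On the ideal $C_r=\{a\in M:\mu_r(a)>r\}$ we require that $\mu_r=\min(\lam,\rho)$, and that $\theta_r$ and $\theta_0$ have the same restriction.
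\item A matching $\psi$ from $\theta_1$ to $\theta_0$, such that $(a,bt)\in\theta_0$ for all $(a,b)\in\psi$, and $(a,a)\in\psi$ for all $a\in C_2$.
\item Ideals $U$ and $V$ of $M$, each a union of $\theta_1$-classes containing $\dom\psi$, such that $(at,a)\in\psi$ for all $a\in U\cup V$.
\item For each finite $r\geq2$, a congruence $\Theta_r$ on $M\times\Sy_r$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $((a,\id),(b,\id))\in\Theta_r$ if and only if $(a,b)\in\theta_r$;
\item $((a,\id),(a,\pi))\in\Theta_r$ for all $a\in C_r$ and $\pi\in\Sy_r$;
\item if $((a,\id),(b,\pi))\in\Theta_r$ with $\pi\neq\id$, then $(a,b)\in\theta_{r-1}$, and $a$ belongs to $C_{r-1}$ if $r\geq3$, or to $U\cap V$ if $r=2$.
\end{enumerate}
\end{enumerate}
We order C-systems componentwise, comparing relations and ideals by inclusion and radii pointwise.
\end{defn}

Informally, $\theta_r$ says which coefficients may be exchanged in rank $r$. The radii $\lam$ and $\rho$ bound the changes allowed in the upper and lower rows in rank $0$, and $\mu_r$ bounds those allowed in ranks up to $r$. The matching links rank $1$ with rank $0$. The ideals $U$ and $V$ say when the upper or lower end of a single transversal may be moved to another block.

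Given a C-system, put
\[
\psi_0=\theta_0,\qquad\psi_1=\psi,\qquad\psi_r=\{(a,c)\in\theta_0:a\in C_r\}\quad\text{for }r\geq2.
\]
Each $\psi_r$ is a matching from $\theta_r$ to $\theta_0$; for $r\geq2$ this follows from \textsf{(S2)}. We call $(a,\al)$ \emph{grounded} if $a\in\dom\psi_{\rank\al}$. These will turn out to be the elements related to an element of rank $0$.

\begin{defn}[\bf Congruence corresponding to a C-system]\label{de:cg}
The relation $\cg(\Sigma)$ consists of the pairs $((a,\al),(b,\be))$ satisfying at least one of the following, where $q=\rank\al$ and $r=\rank\be$.
\begin{enumerate}[label=\textsf{(C\arabic*)}]
\item For some $c\in M$ we have $(a,c)\in\psi_q$, $(b,c)\in\psi_r$, $\ol d(\al,\be)<\lam(c)$ and $\ul d(\al,\be)<\rho(c)$.
\item $q=r=1$, $(a,b)\in\theta_1$ and $\wh\al=\wh\be$. Moreover, $a\in U$ if $\dom\al\neq\dom\be$, and $a\in V$ if $\codom\al\neq\codom\be$.
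\item $2\leq q=r<\aleph_0$, $\al\rH\be$ and $((a,\pi_\al),(b,\pi_\be))\in\Theta_r$.
\item $q=r\geq\aleph_0$, $(a,b)\in\theta_r$ and $d(\al,\be)<\mu_r(a)$.
\end{enumerate}
\end{defn}

Condition \textsf{(C3)} does not depend on the numbering of the transversals, because $\Theta_r$ is a congruence.

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $X$ be any set with $|X|\geq2$, let $M$ be any monoid, and let $\xi\mapsto t^\xi$ be a homomorphism from $\K$ to the centre of $M$. Then $\Sigma\mapsto\cg(\Sigma)$ is a bijection from the set of C-systems to the set of congruences on the twisted monoid $T=M\times\Pa_X$. Moreover,
\[
\cg(\Sigma)\sub\cg(\Sigma')\quad\Longleftrightarrow\quad\Sigma\leq\Sigma'.
\]
\end{thm}

\begin{proof}[Outline of proof]
Definition \ref{de:cg} makes sense for parallel morphisms of $\T$, and by Lemma \ref{la:cat} it is enough to prove the theorem there. Proposition \ref{pr:I} shows that $\cg(\Sigma)$ is a congruence, Proposition \ref{pr:II} gives surjectivity, and Proposition \ref{pr:order} gives injectivity and the statement about inclusion.
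\end{proof}

\begin{exa}
Let $M$ be trivial, so that $T=\Pa_X$. The radii are then cardinals, $U=V=\dom\psi$, and each $\Theta_r$ is a normal subgroup of $\Sy_r$. If every rank is grounded, the congruence is determined by $\lam$ and $\rho$ and is the universal relation, since $\lam,\rho\geq\mu_{|X|}>|X|$. Otherwise let $s$ be the least rank that is not grounded. For finite $s$, the congruence is determined by $s,\lam,\rho$ and a normal subgroup of $\Sy_s$. For infinite $s$, it is determined by $s,\lam,\rho$ and the non-increasing sequence $(\mu_r)_{r\geq s}$, which takes finitely many values. These are the two families of \cite{ERinf}.
\end{exa}

\section{C-system relations are congruences}\label{sec:I}

Fix a C-system $\Sigma$. We call the following pairs of parallel morphisms \emph{elementary}.
\begin{enumerate}[label=\textsf{(E\arabic*)}]
\item $(a,\al),(b,\al)$, where $\rank\al=r$ and $(a,b)\in\theta_r$.
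\item $(a,\al),(a,\be)$, where both ranks are $0$, and either $\ul\al=\ul\be$ and $\ol d(\al,\be)<\lam(a)$, or $\ol\al=\ol\be$ and $\ul d(\al,\be)<\rho(a)$.
\item $(a,\al),(a,\be)$, where for some $r\geq2$ both ranks are at most $r$ and $d(\al,\be)<\mu_r(a)$.
\item $(a,\al),(b,\wh\al)$, where $\rank\al=1$ and $(a,b)\in\psi$.
\item $(a,\al),(a,\be)$, where both ranks are $1$ and $\wh\al=\wh\be$, and either $\codom\al=\codom\be$ and $a\in U$, or $\dom\al=\dom\be$ and $a\in V$.
\item The pairs satisfying \textsf{(C3)}.
\end{enumerate}

\begin{prop}\label{pr:I}
The relation $\cg(\Sigma)$ is the equivalence generated by the elementary pairs, and it is a congruence on $\T$.
\end{prop}

\begin{proof}
\textbf{Step 1: $\cg(\Sigma)$ is an equivalence.}
For a grounded element $(a,\al)$, the elements $c$ with $(a,c)\in\psi_{\rank\al}$ form one $\theta_0$-class, on which $\lam$ and $\rho$ are constant. By the triangle inequality, \textsf{(C1)} is therefore an equivalence on the grounded elements. Conditions \textsf{(C2)}--\textsf{(C4)} concern disjoint sets of ranks, and together they define an equivalence on the elements of positive rank. It suffices to show that a pair satisfying one of \textsf{(C2)}--\textsf{(C4)}, with $(a,\al)$ grounded, also satisfies \textsf{(C1)}.

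For \textsf{(C2)}, any $c$ with $(a,c)\in\psi$ will do. For \textsf{(C3)} we have $a\in C_r$, so \textsf{(S5)}(b) and transitivity give $((a,\pi_\be),(b,\pi_\be))\in\Theta_r$. Hence $(a,b)\in\theta_r$, and we take $c=a$. For \textsf{(C4)} we again take $c=a$, using $\ol d,\ul d\leq d$ and $\mu_r\leq\min(\lam,\rho)$.

\medskip\noindent\textbf{Step 2: the elementary pairs belong to $\cg(\Sigma)$.}
This is immediate except for \textsf{(E3)} with $\al\neq\be$, where $\mu_r(a)$ is infinite. Suppose one of the two ranks, say $q$, is at least $\mu_r(a)$. Then $q$ is infinite and $d(\al,\be)<q$, so both ranks equal $q$. As $\mu_q\geq\mu_r$, condition \textsf{(C4)} holds.

Otherwise each of the two ranks $q$ is less than $\mu_r(a)$, and we claim that $(a,a)\in\psi_q$. This is trivial for $q=0$. For $q=1$ it follows from \textsf{(S3)}, as $\mu_2(a)\geq\mu_r(a)>2$. For $q\geq2$ it follows from $\mu_q(a)\geq\mu_r(a)>q$. Thus \textsf{(C1)} holds with $c=a$.

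\medskip\noindent\textbf{Step 3: the elementary pairs generate $\cg(\Sigma)$.}
Suppose $\rank\al=q$ and $(a,c)\in\psi_q$. Then $(a,\al)$ is linked to $(c,\wh\al)$ by \textsf{(E1)} if $q=0$, and by \textsf{(E4)} if $q=1$. If $q\geq2$, it is linked to $(c,\wh\al)$ by \textsf{(E3)} and then \textsf{(E1)}, since $d(\al,\wh\al)=3q<\mu_q(a)$. In \textsf{(C1)}, the elements $(c,\wh\al)$ and $(c,\wh\be)$ are linked by two pairs of type \textsf{(E2)}. A pair satisfying \textsf{(C2)} is linked by \textsf{(E5)} and \textsf{(E1)}, and one satisfying \textsf{(C4)} by \textsf{(E3)} and \textsf{(E1)}.

\medskip\noindent\textbf{Step 4: compatibility.}
By Step 3 we need only multiply elementary pairs. Multiplication by $(c,\id)$ on either side takes elementary pairs to elementary pairs. So consider multiplication by a partition $\eta$. We use the fact that $\Phi(\al,\eta)$, $\rank(\al\eta)$ and the lower half of $\al\eta$ depend only on $\eta$ and the lower half of $\al$.

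\smallskip\textsf{(E1)} Both members acquire the same factor $t^f$, and the rank does not increase. The result has type \textsf{(E1)}.

\smallskip\textsf{(E3)} By duality, multiply on the right. Take $h,f,g$ from Lemma \ref{la:lip} and put $c=at^h$. Then $f$, $g$ and $d(\al\eta,\be\eta)$ are less than $\mu_r(a)\leq\mu_r(c)$. By \textsf{(R3)}, consecutive terms of
\[
(ct^f,\al\eta),\quad(c,\al\eta),\quad(c,\be\eta),\quad(ct^g,\be\eta)
\]
form pairs of types \textsf{(E1)}, \textsf{(E3)} and \textsf{(E1)}.

\smallskip\textsf{(E2)} By duality assume $\ul\al=\ul\be$ and $\ol d(\al,\be)<\lam(a)$. Multiplying on the right leaves the upper rows unchanged, keeps the lower rows equal, and contributes the same power of $t$ to both members. Multiplying on the left leaves the lower rows unchanged, and the argument for \textsf{(E3)} applies with $\lam$, $\theta_0$ and \textsf{(E2)} in place of $\mu_r$, $\theta_r$ and \textsf{(E3)}.

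\smallskip\textsf{(E4)} By duality, multiply on the right, and let $f=\Phi(\al,\eta)$. By Lemma \ref{la:one}, the result has type \textsf{(E4)} if $\al\eta$ has rank $1$. Otherwise it is $(at^f,\al\eta),(bt^{f+1},\al\eta)$, which has type \textsf{(E1)} by \textsf{(S3)}.

\smallskip\textsf{(E5)} By duality assume $\codom\al=\codom\be$ and $a\in U$. Multiply on either side, and call the results $(at^f,\al_1)$ and $(at^g,\be_1)$. We apply Lemma \ref{la:one}, or its dual, to both $\al$ and $\be$. First, it gives $\wh{\al_1}=\wh{\be_1}$. If both new ranks are $0$, then $f+1=g+1$ and the two results are equal. If both are $1$, then $f=g$ and the codomains still agree, so we have type \textsf{(E5)}. If, say, $\rank\al_1=1$ and $\rank\be_1=0$, then $f=g+1$. As $at^g\in U$, condition \textsf{(S4)} shows that we have type \textsf{(E4)}.

\smallskip\textsf{(E6)} If $\al=\be$, the pair has type \textsf{(E1)}. So assume $\al\neq\be$, in which case \textsf{(S5)}(c) applies to $a,b$. By duality, multiply on the right. Both members acquire the same factor $t^f$, and $\al\eta,\be\eta$ have the same rank $s$ and the same lower half.

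If $s=r$, the upper halves are unchanged. The lower parts of the new transversals inherit a numbering for which the permutations are still $\pi_\al$ and $\pi_\be$, so we have type \textsf{(E6)}.

If $s<r$ and $r\geq3$, then $d(\al\eta,\be\eta)\leq2r<\aleph_0\leq\mu_{r-1}(at^f)$ and $(a,b)\in\theta_{r-1}$. So the results are linked by \textsf{(E3)} and \textsf{(E1)}.

If $s<r=2$, the two transversals lie in a common component of $\Gamma(\al,\eta)$ precisely when they do in $\Gamma(\be,\eta)$. Hence $\wh{\al\eta}=\wh{\be\eta}$. Since $a\in U\cap V$ and $(a,b)\in\theta_1$, the results satisfy \textsf{(C2)} if $s=1$, and have type \textsf{(E1)} if $s=0$.
\end{proof}

\section{Every congruence is a C-system congruence}\label{sec:II}

Throughout this section, $\sim$ is a fixed congruence on $\T$.

\subsection{The system associated to a congruence}

Each component of a C-system governs its own family of elementary pairs. We define $\Sigma(\sim)$ by taking each component to be the largest one for which all of those pairs lie in $\sim$. Explicitly:
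\begin{itemize}
\item $(a,b)\in\theta_r$ if $(a,\al)\sim(b,\al)$ for all $\al$ of rank $r$.
\item $\lam(a)$ is the largest $\ze\in\Lambda$ such that $(a,\al)\sim(a,\be)$ whenever both ranks are $0$, $\ul\al=\ul\be$ and $\ol d(\al,\be)<\ze$. The definition of $\rho$ is dual.
\item $\mu_r(a)$ is the largest $\ze\in\Lambda$ such that $(a,\al)\sim(a,\be)$ whenever both ranks are at most $r$ and $d(\al,\be)<\ze$.
\item $(a,b)\in\psi$ if $(a,\iota)\sim(b,z)$.
\item $a\in U$ if $(a,\al)\sim(a,\be)$ whenever both ranks are $1$, $\wh\al=\wh\be$ and $\codom\al=\codom\be$. The definition of $V$ is dual.
\item $\Theta_r$ is the restriction of $\sim$ to $M\times\Sy_r$.
\end{itemize}
Lemma \ref{la:transfer}(ii) and (iii) show that the pairs of types \textsf{(E4)} and \textsf{(E6)} do lie in $\sim$. By part (i) of that lemma, a single $\al$ of rank at least $r$ suffices to witness $(a,b)\in\theta_r$, and \textsf{(S1)} holds. It follows that $\lam$, $\rho$ and the $\mu_r$ satisfy \textsf{(R2)}. They satisfy \textsf{(R1)} because we may multiply by $(x,\id)$ and $(y,\id)$. Put $C_r=\{a:\mu_r(a)>r\}$ for $r\geq2$. Since $d(\al,\wh\al)=3\rank\al$,
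\begin{equation}\label{eq:drop}
(a,\al)\sim(a,\wh\al)\qquad\text{whenever $a\in C_r$ and $\rank\al\leq r$.}
\end{equation}

\subsection{Ranks 0 and 1}

\begin{lemma}\label{la:point}
Suppose $(a,\al)\sim(b,\be)$. Then $(a,b)\in\theta_0$ if both ranks are $0$; $(a,b)\in\psi$ if only $\be$ has rank $0$; and $(a,b)\in\theta_1$ if both ranks are positive.
\end{lemma}

\begin{proof}
Glue each row to a single vertex.
\end{proof}

\begin{lemma}\label{la:zero}
If $(a,\al)\sim(b,\be)$ and both ranks are $0$, then $\ol d(\al,\be)<\lam(a)$ and $\ul d(\al,\be)<\rho(a)$.
\end{lemma}

\begin{proof}
By Lemma \ref{la:point} we may take $b=a$. We prove the first inequality, and may assume that $\ol\al\neq\ol\be$. After interchanging $\al$ and $\be$ if necessary, take $S\sub\ol\al$ as in Lemma \ref{la:count}. Glue each block in $S$ to a vertex, the rest of the upper row to one further vertex $*$, and the lower row to a single vertex. The new upper row is $Y=S\cup\{*\}$. The image $\al_0$ of $\al$ consists of singletons. Each block of $\ol\al\vee\ol\be$ becomes connected in the image $\be_0$ of $\be$, and contains a vertex sent to $*$. So $Y$ is a single block of $\be_0$.

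Let $\ga$ have rank $0$, and let $\Y$ be a non-empty set of at most $|Y|$ of its upper blocks. Choose a surjection $\phi\colon Y\to\Y$. Form $\eta_1$ from $\ol\ga$ by adjoining $\phi^{-1}(E)'$ to each $E\in\Y$, and form $\eta_2$ from $\ul\ga$ by adjoining the single upper vertex to any block. Then $\eta_1\al_0\eta_2=\ga$ and $\eta_1\be_0\eta_2=\ga/\Y$ cleanly, so $(a,\ga)\sim(a,\ga/\Y)$. As $|Y|\geq2$, iteration extends this to all finite $\Y$, and hence it holds whenever $|\Y|<|S|^\star$.

Two partitions of rank $0$ with the same lower blocks become equal if, in each, we merge the upper blocks that they do not share. Hence $\lam(a)\geq|S|^\star>\ol d(\al,\be)$.
\end{proof}

Let $\tau_1,\tau_2\in\Pa_{\{1,2\},\{1\}}$ be the partitions $\tau_1=\{\{1,1'\},\{2\}\}$ and $\tau_2=\{\{2,1'\},\{1\}\}$. Part (i) of the next lemma adapts \cite[Lemma 2.14]{ERtw}.

\begin{lemma}\label{la:rankone}
Suppose $(a,\al)\sim(b,\be)$ and both ranks are $1$.
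\begin{enumerate}
\item If $\wh\al\neq\wh\be$, then $a\in\dom\psi$.
\item If $\wh\al=\wh\be$ and $\dom\al\neq\dom\be$, then $a\in U$. Dually, if $\wh\al=\wh\be$ and $\codom\al\neq\codom\be$, then $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{la:point} we may take $b=a$.

(i) By symmetry and duality, assume that two upper vertices lie in one block of $\be$ but in different blocks of $\al$. One of these two blocks of $\al$, say $E$, is a non-transversal. Glue $E$ to $1$, the rest of the upper row to $2$, and the lower row to $1'$. Then $\al$ becomes $\tau_2$, and $\be$ becomes the partition with one block. Deleting the vertex $2$ gives $(a,z)\sim(a,\iota)$.

(ii) Glue $\dom\al$ to $1$, the rest of the upper row to $2$, and the lower row to $1'$. This gives $(a,\tau_1)\sim(a,\tau_2)$. Now let $\ga_1\neq\ga_2$ have rank $1$, with $\wh{\ga_1}=\wh{\ga_2}$ and equal codomains. Form $\eta_1$ from $\ol{\ga_1}$ by adjoining $k'$ to $\dom\ga_k$ for $k=1,2$. Form $\eta_2$ from $\ul{\ga_1}$ by adjoining $1$ to the common codomain. Then $\eta_1\tau_k\eta_2=\ga_k$ cleanly, so $(a,\ga_1)\sim(a,\ga_2)$.
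\end{proof}

\subsection{Ranks $r\geq2$}

The standard pairs in these ranks consist of $\id_W$ and $\om_Y$. We first show what such a pair generates, then how to recognise one, and finally how to obtain one from an arbitrary pair.

\begin{lemma}\label{la:merge}
Suppose $Y\sub W$, $|Y|\geq2$ and $|W|=r$. If $(a,\id_W)\sim(a,\om_Y)$, then $\mu_r(a)\geq|Y|^\star$.
\end{lemma}

\begin{proof}
For non-empty $Y_0\sub Y$, multiplication by $\om_{Y_0}$ gives $(a,\om_{Y_0})\sim(a,\om_Y)\sim(a,\id_W)$. So we may shrink $Y$. Lemma \ref{la:route} shows that
\begin{equation}\label{eq:merge}
(a,\ga)\sim(a,\ga/\Y)
\end{equation}
whenever $1\leq|\Y|\leq|Y|$ and $\ga$ has at most $|W\sm Y|$ transversals outside $\Y$.

Suppose $r$ is infinite. Shrinking $Y$ without changing its cardinality, we may assume that $|W\sm Y|=r$. Then \eqref{eq:merge} applies to every $\ga$ of rank at most $r$, and $\ga/\Y$ again has rank at most $r$. By iteration it therefore holds whenever $1\leq|\Y|<|Y|^\star$. Two distinct partitions become equal if, in each, we merge the blocks that they do not share. So $\mu_r(a)\geq|Y|^\star$.

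Suppose $r$ is finite, and take $|Y|=2$. By \eqref{eq:merge} we may merge any two transversals of a partition of rank at most $r$, and any two blocks of a partition of rank $0$. Note that a partition $\ga$ of rank $1$ arises by merging two blocks of $\wh\ga$. Hence, for $\rank\ga\leq r$, we have $(a,\ga)\sim(a,\ga_0)$ for some $\ga_0$ of rank $0$ with $d(\ga,\ga_0)$ finite. Two partitions of rank $0$ at finite distance become equal after finitely many merges, each of two upper blocks or of two lower blocks. So $\mu_r(a)\geq\aleph_0$.
\end{proof}

\begin{lemma}\label{la:test}
Suppose $(a,\id_W)\sim(b,\be)$, where $|W|=r$. Let $Y\sub W$ with $|Y|\geq2$, and assume that either
\begin{enumerate}
\item $Y$ or $Y'$ is contained in a block of $\be$, or
\item with at most one exception, the vertices of $Y$ are singleton blocks of $\be$.
\end{enumerate}
Then $(a,\id_W)\sim(a,\om_Y)$, and hence $\mu_r(a)\geq|Y|^\star$.
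\end{lemma}

\begin{proof}
If $\eta\be=\be$ or $\be\eta=\be$ cleanly, then $(a,\eta)\sim(b,\be)\sim(a,\id_W)$. In case (i) take $\eta=\om_Y$.

In case (ii), choose $y_0\in Y$ such that all other vertices of $Y$ are singletons of $\be$. Let $\eta$ have the blocks $\{y_0\}\cup Y'$, the singletons $\{y\}$ for $y\in Y\sm\{y_0\}$, and $\{w,w'\}$ for $w\notin Y$. Then $\eta\be=\be$ cleanly, so $(a,\id_W)\sim(a,\eta)$. Case (i) applies to this last pair.
\end{proof}

\begin{lemma}\label{la:key}
Suppose $(a,\al)\sim(b,\be)$, where $\al\neq\be$ and $r=\rank\al\geq\max(2,\rank\be)$.
\begin{enumerate}
\item If $r$ is infinite and $d(\al,\be)<r$, then $\rank\be=r$, $(a,b)\in\theta_r$ and $d(\al,\be)<\mu_r(a)$.
\item If $r$ is infinite and $d(\al,\be)\geq r$, or if $r$ is finite and $\al,\be$ are not $\mathscr H$-related, then $a\in C_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In proving (ii) we may interchange the two elements when their ranks are equal. Indeed, if $b\in C_r$, then \eqref{eq:drop} gives $(a,\al)\sim(b,\wh\be)$. This pair has unequal ranks, and for such pairs the argument below yields $a\in C_r$ with no interchange.

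\medskip\noindent\textbf{Case 1:} $r$ is infinite, and $\al,\be$ have $r$ transversals in common. This includes all of (i). We show that $(a,b)\in\theta_r$ and $\mu_r(a)>\min(d(\al,\be),r)$. By \textsf{(R2)}, this conclusion is symmetric in the two elements. So we may take $S\sub\al\sm\be$ as in Lemma \ref{la:count}. If $|S|>r$, replace $S$ by a subset of size $r$. In either case $|S|^\star>\min(d(\al,\be),r)$.

Let $W$ be the set of common transversals. Choose $Y\sub W$ with $|Y|=|S|+1$ and $|W\sm Y|=r$, and fix $w_0\in Y$. Define $\phi\colon\al\to W$ so that it fixes $W$, maps $S$ bijectively onto $Y\sm\{w_0\}$, and sends all other blocks to $w_0$. For each $E\in\al$, glue the upper vertices of $E$ to $\phi(E)$ and its lower vertices to $\phi(E)'$. Then $\al$ becomes $\id_W$.

In the image of $\be$, each $w\in W$ is joined to $w'$, because $w$ is a transversal of $\be$. Hence each block of $\al$ has connected image there, and so does each block of $\al\vee\be$. The block of $\al\vee\be$ containing a given $E\in S$ also contains a block of $\al$ outside $S$. That block is not common to $\al$ and $\be$, so $\phi$ sends it to $w_0$. Thus $Y\cup Y'$ is connected. For $w\in W\sm Y$, only the common block $w$ is sent to $\{w,w'\}$. It follows that $\be$ becomes $\om_Y$.

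Lemma \ref{la:test} now gives $\mu_r(a)\geq|S|^\star$ and $(a,\om_Y)\sim(a,\id_W)\sim(b,\om_Y)$. Since $\om_Y$ has rank $r$, we obtain $(a,b)\in\theta_r$.

\medskip\noindent\textbf{Case 2:} $r$ is infinite, and $\al,\be$ have fewer than $r$ common transversals. Then $r$ transversals of $\al$ are not blocks of $\be$. Each of them
\begin{enumerate}[label=\textup{(\alph*)}]
\item is not a union of blocks of $\be$, or
\item is a union of non-transversals of $\be$, or
\item properly contains a transversal of $\be$.
\end{enumerate}
One of these types occurs $r$ times. If it is (c), then $\be$ has $r$ transversals that are not unions of blocks of $\al$, and interchanging the two elements gives (a). So we may choose a set $S$ of $r$ transversals of $\al$, all of type (a) or all of type (b), omitting at least one transversal of $\al$.

In type (a) we choose $S$ with more care. Call two distinct blocks of $\al$ adjacent if some block of $\be$ meets both. Blocks of type (a) are not isolated in this graph. Take a spanning tree of each component, colour these trees properly with two colours, and choose $S$ within one colour class. Then every member of $S$ is adjacent to a block outside $S$.

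Put $W=S\cup\{*\}$. Glue the upper and lower parts of each $E\in S$ to vertices $E$ and $E'$, and glue the remaining vertices to $*$ and $*'$. Since a transversal was omitted, $\al$ becomes $\id_W$. Let $\be_1$ be the image of $\be$. In type (b), every upper vertex $E\in S$ is a singleton of $\be_1$, and Lemma \ref{la:test}(ii) applies with $Y=S$. In type (a), for each $E\in S$, one of $E,E'$ lies in the same block of $\be_1$ as one of $*,*'$. One of these four possibilities occurs $r$ times, so Lemma \ref{la:test}(i) applies with $|Y|=r$. In both cases $\mu_r(a)>r$.

\medskip\noindent\textbf{Case 3:} $r$ is finite. Suppose first that $\rank\be<r$. Glue $\al$ to $\id_W$ with $|W|=r$, and let $\be_1$ be the image of $\be$. As $\rank\be_1<r$, either two upper vertices of $\be_1$ share a block, or some upper vertex is a singleton. Lemma \ref{la:test} with $|Y|=2$ gives $\mu_r(a)\geq\aleph_0>r$.

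Now suppose $\rank\be=r$. By duality we may assume that the upper halves of $\al$ and $\be$ differ. Call a surjection from the upper row to $\{1,\dots,r\}$ \emph{adapted} to $\al$ if it is constant on each block of $\ol\al$ and takes distinct values on distinct transversals. Gluing the upper row along a surjection to $\{1,\dots,r\}$ preserves the rank of $\al$ precisely when that surjection is adapted.

Since $r\geq2$, two upper vertices lie in the same block precisely when all adapted maps agree on them. They lie in distinct transversals precisely when all adapted maps separate them. So the adapted maps determine the upper half, and some map is adapted to exactly one of $\al$ and $\be$. After an interchange if necessary, it is adapted to $\al$. Gluing along it reduces us to the previous situation.
\end{proof}

\subsection{The completion of the proof}

\begin{lemma}\label{la:axioms}
The family $\Sigma(\sim)$ is a C-system.
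\end{lemma}

\begin{proof}
We have already verified \textsf{(S1)}, \textsf{(R1)} and \textsf{(R2)}.

\smallskip\textsf{(S2)} The inequalities follow from the definitions. Let $a\in C_r$. If $\al,\be$ have ranks at most $r$ and $d(\al,\be)<\min(\lam(a),\rho(a))$, then \eqref{eq:drop} gives $(a,\al)\sim(a,\wh\al)\sim(a,\wh\be)\sim(a,\be)$. So $\mu_r(a)=\min(\lam(a),\rho(a))$. If also $b\in C_r$ and $(a,b)\in\theta_0$, then $(a,\al)\sim(a,\wh\al)\sim(b,\wh\al)\sim(b,\al)$, so $(a,b)\in\theta_r$.

It remains to check \textsf{(R3)}, for which it suffices to consider $\xi=1$ and infinite $\xi$. Suppose $\xi<\lam(a)$, and take a set $Y$ of size $\xi+1$. Consider the two partitions of rank $0$ in $\Pa_{Y,\{1\}}$ in which $Y$ is divided into singletons or forms one block. Their distance is $\xi+2<\lam(a)$, so they are related with coefficient $a$. Deleting all but one upper vertex gives $(at^\xi,z)\sim(a,z)$. The argument for $\rho$ is dual.

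Suppose $\xi<\mu_r(a)$. If $a\in C_r$, then $at^\xi\in C_r$ and $(a,at^\xi)\in\theta_0$, so $(a,at^\xi)\in\theta_r$. Otherwise $\aleph_0\leq\mu_r(a)\leq r$. Take $Y\sub W$ with $|W|=r$ and $|Y|=\xi+1$, so that $(a,\id_W)\sim(a,\om_Y)$. Delete $y$ and $y'$ for all but one $y\in Y$. This gives $(at^\xi,\id_{W_0})\sim(a,\id_{W_0})$ with $|W_0|=r$.

\smallskip\textsf{(S3)} The relations $\theta_1$, $\theta_0$ and $\psi$ describe the restriction of $\sim$ to $M\times\{\iota,z\}$. So $\psi$ is a matching from $\theta_1$ to $\theta_0$. Multiplying $(a,\iota)\sim(b,z)$ by $z$ gives $(a,z)\sim(bt,z)$. For $a\in C_2$, we have $(a,a)\in\psi$ by \eqref{eq:drop}.

\smallskip\textsf{(S4)} The sets $U$ and $V$ are ideals and unions of $\theta_1$-classes by their definitions, and they contain $\dom\psi$ by Lemma \ref{la:transfer}(ii). If $a\in U$, then $(a,\tau_1)\sim(a,\tau_2)$, and deleting the vertex $2$ gives $(at,\iota)\sim(a,z)$. The argument for $V$ is dual.

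\smallskip\textsf{(S5)} Products of permutations are clean, so $\Theta_r$ is a congruence on the direct product. Part (a) is clear, and (b) follows from \eqref{eq:drop}. For (c), suppose $(a,\id)\sim(b,\pi)$, and delete an upper vertex moved by $\pi$. We obtain $(a,\al)\sim(b,\be)$, where both ranks are $r-1$, $\wh\al=\wh\be$, and the codomains differ. If $r=2$, Lemmas \ref{la:point} and \ref{la:rankone} give $(a,b)\in\theta_1$ and $a\in V$; dually $a\in U$. If $r\geq3$, Lemma \ref{la:key}(ii) gives $a,b\in C_{r-1}$. Then \eqref{eq:drop} gives $(a,b)\in\theta_0$, and so $(a,b)\in\theta_{r-1}$ by \textsf{(S2)}.
\end{proof}

\begin{prop}\label{pr:II}
The congruence $\sim$ equals $\cg(\Sigma(\sim))$.
\end{prop}

\begin{proof}
Write $\si=\cg(\Sigma(\sim))$. All elementary pairs lie in $\sim$, so $\si$ is contained in $\sim$ by Proposition \ref{pr:I}. Conversely, let $\ba=(a,\al)\sim(b,\be)=\bb$.

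Suppose one of the two is grounded, say $\ba$. Then $\ba$ is $\si$-related to an element of rank $0$, and $\bb$ is $\sim$-related to that element. So $\bb$ is grounded too, by Lemma \ref{la:point} if its rank is $1$ and by Lemma \ref{la:key}(ii) if its rank is larger. We may thus replace both elements by $\si$-related elements of rank $0$. Then \textsf{(C1)} holds by Lemmas \ref{la:point} and \ref{la:zero}.

Now suppose neither is grounded, and let $r=\rank\al\geq\rank\be\geq1$. If $\al=\be$, the pair has type \textsf{(E1)}, so assume $\al\neq\be$. If $r=1$, then \textsf{(C2)} holds by Lemmas \ref{la:point} and \ref{la:rankone}. If $r\geq2$, then $a\notin C_r$, so the hypothesis of Lemma \ref{la:key}(ii) fails. For finite $r$ this means that $\al\rH\be$, and \textsf{(C3)} holds by Lemma \ref{la:transfer}(iii). For infinite $r$ it means that $d(\al,\be)<r$, and \textsf{(C4)} holds by Lemma \ref{la:key}(i).
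\end{proof}

\section{Uniqueness and the inclusion ordering}\label{sec:order}

\begin{prop}\label{pr:order}
Every C-system $\Sigma$ satisfies $\Sigma(\cg(\Sigma))=\Sigma$. Consequently, $\cg(\Sigma_1)\sub\cg(\Sigma_2)$ if and only if $\Sigma_1\leq\Sigma_2$.
\end{prop}

\begin{proof}
We mark the components of $\Sigma(\cg(\Sigma))$ with a tilde. As $\cg(\Sigma)$ contains the elementary pairs of $\Sigma$, each of these components is at least as large as the corresponding one of $\Sigma$. We prove the reverse inequalities.

If $(a,\al)$ and $(b,\al)$ are related and have rank $r$, then each of \textsf{(C1)}--\textsf{(C4)} gives $(a,b)\in\theta_r$. For \textsf{(C1)} this is because $\psi_r$ is a matching. So $\tilde\theta_r=\theta_r$. The elements $(a,\iota)$ and $(b,z)$ can be related only by \textsf{(C1)}, so $\tilde\psi=\psi$. If $(a,\tau_1)$ and $(a,\tau_2)$ are related, then $a\in U$ in case \textsf{(C2)}, and $a\in\dom\psi\sub U$ in case \textsf{(C1)}. So $\tilde U=U$, and dually $\tilde V=V$. If two elements $(a,\pi),(b,\pi_1)$ of $M\times\Sy_r$ satisfy \textsf{(C1)}, then $a\in C_r$ and $(a,b)\in\theta_r$, so they are $\Theta_r$-related by \textsf{(S5)}. Hence $\tilde\Theta_r=\Theta_r$.

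Suppose $\tilde\lam(a)>\lam(a)$. Take the two partitions of rank $0$ used in the proof of Lemma \ref{la:axioms}, with $|Y|=\lam(a)+1$. Their distance lies in $[\lam(a),\tilde\lam(a))$. So they are related with coefficient $a$, although \textsf{(C1)} fails. This contradiction gives $\tilde\lam=\lam$, and dually $\tilde\rho=\rho$.

If $a\in C_r$, then $\tilde\mu_r(a)\leq\min(\lam(a),\rho(a))=\mu_r(a)$. If $a\notin C_r$, we can take $Y\sub W$ with $|W|=r$ and $|Y|=\mu_r(a)+1$. The element $(a,\id_W)$ is not grounded, and together with $(a,\om_Y)$ it satisfies neither \textsf{(C3)} nor \textsf{(C4)}. So $\tilde\mu_r(a)\leq d(\id_W,\om_Y)=\mu_r(a)+2$. Since both radii lie in $\Lambda$, we get $\tilde\mu_r(a)=\mu_r(a)$.

Finally, $\cg$ preserves order because enlarging a system enlarges its set of elementary pairs. The map ${\sim}\mapsto\Sigma(\sim)$ preserves order by its definition.
\end{proof}

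This completes the proof of Theorem \ref{thm:main}.

\section{Congruences of the monoid $\Ptw$}\label{sec:K}

We now take $M=\K$, written additively, so that $at^\xi$ becomes $a+\xi$. The non-empty ideals of $\K$ are the sets $[p,\infty)=\{i\in\K:i\geq p\}$.

\subsection{Explicit parameters}

\begin{lemma}\label{la:K}
For infinite $X$, the congruences on $\K$ are obtained by choosing a congruence on $\N$ and a partition of $[\aleph_0,|X|]$ into intervals. When the congruence on $\N$ has period $1$, its infinite class may in addition be united with the interval containing $\aleph_0$.
\end{lemma}

\begin{proof}
Suppose $i<\xi$ are related and $\xi$ is infinite. Adding each $j\leq\xi$ shows that $[i,\xi]$ lies in one class. So every congruence has the stated form. Conversely, consider a class that is an interval containing an infinite cardinal. Adding $j$ maps it into itself if $j$ is at most some member of the class, and maps it to $\{j\}$ otherwise. Adding an infinite $j$ to a class of finite numbers also gives $\{j\}$. So all the listed relations are compatible.
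\end{proof}

For a congruence $\theta$ on $\K$, put $h_\theta(i)=1$ if $(i,i+1)\notin\theta$. Otherwise let $h_\theta(i)$ be the least cardinal exceeding every member of the $\theta$-class of $i$. This is the largest $\ze\in\Lambda$ such that $(i,i+\xi)\in\theta$ for all $\xi<\ze$. Therefore the $\theta$-radii are precisely the non-decreasing maps $f\colon\K\to\Lambda$ that are constant on $\theta$-classes and satisfy $f\leq h_\theta$.

The next lemma isolates the source of the exceptional congruences of \cite{ERtw}, and uses the same commutator argument. The condition on infinite cardinals is new. We regard $\Alt_2$ as the trivial group.

\begin{lemma}\label{la:group}
Let $2\leq r<\aleph_0$, and let $\theta$ be a congruence on $\K$. The congruences on $\K\times\Sy_r$ that induce $\theta$ on $\K\times\{\id\}$ are the following.
\begin{enumerate}
\item For each non-decreasing map $N$ from $\K$ to the normal subgroups of $\Sy_r$ that is constant on $\theta$-classes, the relation
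\[
\Theta(\theta,N)=\big\{((i,\pi),(j,\pi_1)):(i,j)\in\theta,\ \pi^{-1}\pi_1\in N(i)\big\}.
\]
\item Suppose in addition that $\theta$ restricts to $(m,m+2k)^\sharp$ on $\N$, that $N(m)=\Alt_r$, and that $N(\xi)=\Sy_r$ for all infinite $\xi\in\K$. Then there is one further congruence $\Theta^{\mathsf x}(\theta,N)$. It is obtained by adding the pairs with $m\leq i,j<\aleph_0$, $i-j\equiv k\pmod{2k}$ and $\pi^{-1}\pi_1$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation in (i) is a congruence. In (ii), $N$ equals $\Alt_r$ throughout $[m,\aleph_0)$. There the new relation identifies $(i,\pi)$ with $(j,\pi_1)$ precisely when $i-j$ is congruent modulo $2k$ to $0$ or $k$, according as $\pi^{-1}\pi_1$ is even or odd. This is an equivalence preserved by $\N\times\Sy_r$. Adding an infinite cardinal takes its pairs into $\Theta(\theta,N)$.

Conversely, let $\approx$ be a congruence inducing $\theta$, and put $N(i)=\{\pi:(i,\id)\approx(i,\pi)\}$. This is a non-decreasing family of normal subgroups. Suppose $(i,\id)\approx(j,\pi)$. For $\nu\in N(i)$ we have $(j,\pi)\approx(i,\id)\approx(i,\nu)\approx(j,\pi\nu)$. By symmetry it follows that $N(i)=N(j)$. Also, $(i,j)\in\theta$ if and only if $\pi\in N(i)$. So $\approx$ contains $\Theta(\theta,N)$, and any further pair gives $(i,\id)\approx(j,\pi)$ with $\pi\notin N(i)$ and, without loss of generality, $i<j$.

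For such a pair we have $(j,g\pi)\approx(i,g)\approx(j,\pi g)$ for all $g\in\Sy_r$. So $\pi$ is a non-trivial central element modulo $N(i)$. The only quotient of $\Sy_r$ with non-trivial centre is $\Sy_r/\Alt_r$, so $N(i)=\Alt_r$ and $\pi$ is odd. Adding an infinite $\xi\geq j$ gives $\pi\in N(\xi)$. Thus $j$ is finite, and $N(\xi)=\Sy_r$ for all infinite $\xi$. With $l=j-i$ we have
\[
(i,\id)\approx(i+l,\pi)\approx(i+2l,\pi^2)\approx(i+2l,\id).
\]
So $\theta$ contains $(i,i+2l)$ but not $(i,i+l)$. Hence it restricts to some $(m,m+2k)^\sharp$ with $m\leq i$ and $l\equiv k\pmod{2k}$. Every further pair therefore has the form in (ii). Translating one such pair and using $\Theta(\theta,N)$ yields all of them.
\end{proof}

\begin{thm}\label{thm:explicit}
For any set $X$ with $|X|\geq2$, the congruences on $\Ptw$ are the relations of Definition \ref{de:cg} given by the following choices. Different choices give different congruences.
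\begin{enumerate}[label=\textup{(\alph*)}]
\item Choose a descending chain $(\theta_r)_{r\leq|X|}$ of congruences on $\K$.
\item Choose non-decreasing maps $\lam,\rho,\mu_r\colon\K\to\Lambda$, for $r\geq2$. The maps $\lam,\rho$ are constant on $\theta_0$-classes and bounded by $h_{\theta_0}$. The map $\mu_r$ is constant on $\theta_r$-classes and bounded by $h_{\theta_r}$. They satisfy the inequalities and the conditions on $C_r$ in \textup{\textsf{(S2)}}.
\item Either take $\psi=U=V=\varnothing$, which is allowed when $C_2=\varnothing$, or choose $p,j\in\K$ such that:
\begin{itemize}
\item $[p,\infty)$ is a union of $\theta_1$-classes containing $C_2$;
\item $j$ is the least member of its $\theta_0$-class, and $(p,j+1)\in\theta_0$;
\item $(p+x,p+y)\in\theta_1\Leftrightarrow(j+x,j+y)\in\theta_0$ for all $x,y\in\K$.
\end{itemize}
In the latter case, $\psi$ matches the $\theta_1$-class of $p+x$ with the $\theta_0$-class of $j+x$, for each $x\in\K$. Each of $U$ and $V$ is $[p,\infty)$, except that when $0<p<\aleph_0$ and $(p,p-1)\in\psi$, either or both may instead be $[p-1,\infty)$.
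\item For each finite $r\geq2$, choose $\Theta_r=\Theta(\theta_r,N_r)$ or $\Theta^{\mathsf x}(\theta_r,N_r)$ as in Lemma \ref{la:group}. Here $N_r=\Sy_r$ on $C_r$, and $N_r$ is trivial outside $C_{r-1}$, or outside $U\cap V$ if $r=2$. The choice $\Theta^{\mathsf x}(\theta_2,N_2)$ requires in addition that $m\in U\cap V$ and $(m,m+k)\in\theta_1$.
\end{enumerate}
\end{thm}

\begin{proof}
We show that these choices list each C-system once. Items (a) and (b) are \textsf{(S1)} and \textsf{(S2)}.

If $\psi$ is empty, then \textsf{(S3)} and \textsf{(S4)} force $C_2=U=V=\varnothing$. Otherwise $\dom\psi$ is an ideal $[p,\infty)$; let $j$ be least with $(p,j)\in\psi$. Compatibility gives $(p+x,j+x)\in\psi$ for all $x$. As $\psi$ is a matching, it has the form in (c), and the three listed conditions follow from \textsf{(S3)}.

Conversely, these conditions define a matching from which $p$ and $j$ can be recovered. Since $\theta_1\sub\theta_0$, it satisfies $(a,b+1)\in\theta_0$ whenever $(a,b)\in\psi$. For such a pair we also have $(a+1,b+1)\in\psi$, so
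\[
(a+1,a)\in\psi\qquad\text{for all }a\in\dom\psi.
\]
If $a\in C_2$, then $(a,a+1)\in\theta_2\sub\theta_1$, and hence $(a,a)\in\psi$. So \textsf{(S3)} holds.

The displayed fact also shows that $[p,\infty)$ is a valid choice for $U$ or $V$. By \textsf{(S4)} we have $U+1\sub[p,\infty)\sub U$. So the only other candidate is $[p-1,\infty)$, with $0<p<\aleph_0$ and $(p,p-1)\in\psi$. This is a union of $\theta_1$-classes, because a non-singleton class containing $p-1$ would meet $[p,\infty)$. The same applies to $V$.

Finally, (d) restates \textsf{(S5)} using Lemma \ref{la:group}. For $\Theta^{\mathsf x}$ with $r\geq3$, no extra condition is needed. Indeed, $N_r(m)=\Alt_r$ is non-trivial, so $m\in C_{r-1}$, and then $(m,m+1)\in\theta_{r-1}$ by \textsf{(R3)}.
\end{proof}

\begin{rem}
For finite $X$ we have $\Lambda=\{1,\aleph_0\}$, condition \textsf{(C4)} is void, and Theorem \ref{thm:explicit} is \cite[Theorem 3.16]{ERtw} in different coordinates. The chain $(\theta_r)$ is the C-chain of that paper. For $r\geq2$, the matrix entry in position $(r,i)$ is $R$ if $i\in C_r$, and otherwise records $N_r(i)$. Row types RT1 and RT3 are those with $\psi=\varnothing$, while RT2 and RT4--RT7 correspond to the pairs $(p,j)$. The four values of the entry called $\ze$ there record whether $p-1$ belongs to $U$ and to $V$. The side conditions in the inclusion criterion \cite[Theorem 6.5]{ERtw} are absorbed into the comparisons of $\psi$ and of $\Theta_r$.
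\end{rem}

\subsection{Consequences for infinite $X$}

For the rest of the paper, $|X|=\ka=\aleph_\ga$ is infinite. Thus $|\K|=\aleph_0+|\ga|$ and $\Lambda=\{1\}\cup[\aleph_0,\ka^+]$.

\begin{cor}\label{cor:count}
The monoid $\Ptw$ has exactly $2^{\aleph_0+|\ga|}$ congruences. In particular, it has continuum many when $X$ is countable.
\end{cor}

\begin{proof}
A C-system consists of at most $|\K|$ relations on sets of size at most $|\K|$, so there are at most $2^{|\K|}$ congruences. For $E\sub\K$, the elements $(i,\al)$ with $\rank\al\leq\xi\leq i$ for some $\xi\in E$ form an ideal. Distinct subsets $E$ give distinct ideals, and hence distinct Rees congruences.
\end{proof}

For $\ze\in\Lambda$, let $J_\ze$ be the ideal of all $(i,\al)$ with $\rank\al<\ka$ or $i\geq\ze$. Let $\si_\ze$ be the equivalence that has $J_\ze$ as one class, and relates two elements $(i,\al),(j,\be)$ outside $J_\ze$ precisely when $d(\al,\be)<\min(\ze,\ka)$.

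\begin{cor}\label{cor:max}
The maximal congruences on $\Ptw$ are the relations $\si_\ze$ for $\ze\in\Lambda$. They are pairwise distinct, and every non-universal congruence is contained in one of them. Every non-trivial quotient of $\Ptw$ has cardinality $2^\ka$.
\end{cor}

\begin{proof}
Define $\Sigma_\ze$ as follows. The classes of $\theta_\ka$ are $[0,\ze)$ and, if $\ze\leq\ka$, the interval $[\ze,\ka]$. The radius $\mu_\ka$ equals $\min(\ze,\ka)$ on the first class and $\ka^+$ on the second. All other relations are universal, $U=V=\K$, and all other radii are constantly $\ka^+$. This is a C-system whose grounded elements form $J_\ze$, and $\cg(\Sigma_\ze)=\si_\ze$.

The congruences $\si_\ze$ are pairwise incomparable. Indeed, if $\ze<\ze'$, then $J_\ze$ properly contains $J_{\ze'}$, while $((0,\id),(\ze,\id))$ belongs to $\si_{\ze'}$ but not to $\si_\ze$.

Now let $\cg(\Sigma)$ be any non-universal congruence. Let $K_0$ be the $\theta_\ka$-class of $0$, and let $\ze$ be the least member of $\Lambda$ exceeding every member of $K_0$. We claim that $[0,\ze)$ is a union of $\theta_\ka$-classes. This is clear if $\ze=1$. Otherwise suppose $(i,j)\in\theta_\ka$ with $i<\ze\leq j$. Then $j$ is infinite, so $[i,j]$ lies in one class. Since $K_0$ is a non-trivial submonoid, the minimality of $\ze$ shows that $K_0$ meets $[i,\ze)$. Thus $j\in K_0$, a contradiction.

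By the claim and \textsf{(R3)}, we have $\mu_\ka(i)\leq\ze$ for all $i<\ze$. Suppose $\mu_\ka(i)=\ka^+$ for some such $i$. Then $\ze=\ka^+$, so $\ka\in K_0$ and $\theta_\ka$ is universal. Hence $\mu_\ka$ is constantly $\ka^+$, and every pair satisfies \textsf{(C1)}, contrary to assumption. So $\mu_\ka(i)\leq\min(\ze,\ka)$ for all $i<\ze$. This proves $\Sigma\leq\Sigma_\ze$, and the statements about maximal congruences follow from Theorem \ref{thm:main}.

Finally, divide $X$ into $\ka$ pieces of size $\ka$. For each non-empty union $E$ of pieces, let $\al_E$ have transversals $\{x,x'\}$ for $x\in E$, and singletons elsewhere. These $2^\ka$ partitions have rank $\ka$ and are pairwise at distance $\ka$. So the elements $(0,\al_E)$ lie in distinct $\si_\ze$-classes, for every $\ze$. As $|\Ptw|=2^\ka$, the last statement follows.
\end{proof}

\begin{rem}
The paper \cite{ERinf} also treats the infinite partial Brauer monoid. Our results do not cover its twisted version, because gluing does not preserve the condition that blocks have size at most $2$.
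\end{rem}

\end{document}
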